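\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{que}[prop]{Question}
\newtheorem{claim}[prop]{Claim}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{notn}[prop]{Notation}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\wt}{\widetilde}

\title[Endomorphisms modulo $p^2$]{Int-amplified endomorphisms of Fano varieties modulo $p^2$}
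\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if one int-amplified endomorphism of a globally $F$-regular projective variety lifts modulo $p^2$, then so does the Frobenius morphism.
The dimension, the prime $p$ and the degree are arbitrary, and the endomorphism may be wild or inseparable.
Such an endomorphism also extends to no nontrivial first order deformation.
In contrast, we construct in every positive characteristic a non-isotrivial family of smooth Fano varieties with polarized endomorphisms.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Unless stated otherwise, the ground field $k$ is algebraically closed of characteristic $p>0$.
A surjective endomorphism $f$ of a projective variety is \textit{polarized} if $f^*L\sim qL$ with $L$ an ample Cartier divisor and $q>1$.
It is \textit{int-amplified} if $L$ and $f^*L-L$ are both ample for some Cartier divisor $L$.
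The power maps of projective toric varieties are polarized, and the following converse goes back to Fakhruddin (cf.~\cite[Question 4.4]{Fak03}, \cite[Question 1.1]{JZ20}).

\begin{que}\label{que-main}
In characteristic zero, is every rationally connected smooth projective variety with an int-amplified endomorphism toric?
\end{que}

Positive answers were obtained by Nakayama for surfaces \cite{Nak02}, by Meng, Zhang and Zhong for Fano threefolds \cite{MZZ22}, and by Jia and Zhong for Fano fourfolds with a conic bundle \cite{JZ20}.
Galois endomorphisms are treated in \cite{JL26}.

In characteristic $p$ the question needs an extra hypothesis, because every projective variety over a finite field has a polarized endomorphism.
Two hypotheses have been studied.
The first is that $\deg f$ is prime to $p$.
Under it, Kawakami and Totaro proved Bott vanishing \cite{KT25}, and Totaro extended the threefold theorem \cite{Tot24}.
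The second is that $f$ is the Frobenius morphism and lifts modulo $p^2$; the variety is then called \textit{$F$-liftable}.
This also implies Bott vanishing \cite{BTLM97}.
Achinger, Witaszek and Zdanowicz conjectured that simply connected $F$-liftable smooth projective varieties are toric, and they pointed out the analogy with Question~\ref{que-main} (cf.~\cite[Conjecture 1 and \S 1.3]{AWZ21}).

Here we consider an \textit{arbitrary} int-amplified endomorphism that lifts modulo $p^2$, on a globally $F$-regular variety (cf.~Notation~\ref{notation}).
Both conditions are inherited from characteristic zero.
Indeed, a variety as in Question~\ref{que-main} is of Fano type \cite{Yos21}, so its general reduction modulo $p$ is globally $F$-regular \cite[Theorem 1.2]{SS10}.
We show that, for every $p$, these conditions are already as restrictive as lifting the Frobenius morphism itself.

Our main results are Theorem~\ref{thm-main} and Corollary~\ref{cor-Fano}.

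\begin{thm}\label{thm-main}
Let $X$ be a (possibly singular) globally $F$-regular projective variety, and $f$ an int-amplified endomorphism of $X$ of any degree.
\begin{enumerate}
\item If $f$ lifts to a lifting $\wt X$ of $X$ over $W_2(k)$, then the Frobenius morphism lifts to $\wt X$.
\item If $f$ extends to a first order deformation of $X$, then this deformation is trivial.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor-Fano}
For an $F$-split smooth Fano variety $X$, the following are equivalent.
\begin{enumerate}
\item $X$ is $F$-liftable.
\item Some polarized endomorphism of $X$ lifts modulo $p^2$.
\item Some int-amplified endomorphism of $X$ lifts modulo $p^2$.
\end{enumerate}
If they hold, then $X$ satisfies Bott vanishing and $H^1(X,T_X)=0$.
\end{cor}

Thus, for globally $F$-regular varieties, every classification of $F$-liftable varieties applies to all int-amplified endomorphisms.
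For instance, we obtain the following cases of Question~\ref{que-main} modulo $p^2$.

\begin{cor}\label{cor-toric}
Let $X$ be one of the following:
\begin{enumerate}
\item a flag variety $G/P$ with $P$ reduced;
\item a globally $F$-regular smooth projective surface;
\item an $F$-split smooth Fano variety which is a threefold of Picard number one or a hypersurface of dimension at least three.
\end{enumerate}
Then $X$ is toric if and only if some int-amplified endomorphism of $X$ lifts modulo $p^2$.
\end{cor}

The method also applies to maps between different varieties.
It gives the following bound, which may be compared with \cite[Theorem B]{KT25} for degrees prime to $p$.

\begin{thm}\label{thm-bounded}
Let $X$ be a globally $F$-regular projective variety which is not $F$-liftable, and $Y$ a normal projective variety of Picard number one.
Fix liftings $\wt X$ and $\wt Y$ over $W_2(k)$.
Then the finite surjective morphisms $Y\to X$ which lift to $\wt Y\to\wt X$ have bounded degree.
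\end{thm}

Finally, global $F$-regularity cannot be removed from Theorem~\ref{thm-main}~(2), even for smooth Fano varieties.
The same examples show that toric varieties and varieties over finite fields do not account for all smooth Fano varieties with polarized endomorphisms.

\begin{thm}\label{thm-example}
For every $p$, there are a smooth projective family $\cX\to T$ of Fano varieties over a smooth curve and a $T$-endomorphism of $\cX$, polarized on each fibre, such that
\begin{enumerate}
\item the Kodaira--Spencer map is nonzero at every closed point of $T$, and
\item each isomorphism class occurs only finitely many times among the closed fibres.
\end{enumerate}
If $k\neq\overline{\bF}_p$, then some fibre cannot be defined over a finite field.
\end{thm}

The proof of Theorem~\ref{thm-main} goes as follows.
On a smooth affine open subset, the Frobenius morphism lifts and deformations are trivial.
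Either fact is expressed by a derivation (a $p$-derivation in the first case) with poles along a fixed divisor $D$ (cf.~Lemma~\ref{lem-poles}).
A splitting of $\cO_X\to f^m_*\cO_X(D)$ turns it into a derivation without poles.
The difficulty is to find this splitting, since the trace map is of no use when $p$ divides $\deg f$.
We prove that \textit{every} finite cover of $X$ splits along \textit{every} base point free divisor whose degree is small compared with the degree of the cover (cf.~Theorem~\ref{thm-splitting}).
For this, we compose the cover with a high power of Frobenius and count splittings.
There are too many of them to be detected on a thickening of the divisor.

\begin{rem}[Comparison with earlier work, and scope]
Descending a Frobenius lifting along a split cover is an idea of Zdanowicz \cite{Zda18}; see \cite[Theorem 3.3.6]{AWZ21}.
There the source is assumed to be $F$-liftable, which for an endomorphism is the desired conclusion.
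Theorem~\ref{thm-splitting} lets us start from a lifting with poles instead.
Our count of splittings rests on the positivity of the $F$-signature \cite{AL03} and on Tucker's comparison of a module with a free one \cite{Tuc12}.
The $F$-signature was applied to covers which are \'etale in codimension one in \cite{CST18}.
The parallel between $p$-derivations and derivations follows Buium \cite{Bui95}; see also \cite{Shi26}.

We do not answer Question~\ref{que-main}, nor do we prove toricness beyond Corollary~\ref{cor-toric}.
For simply connected, globally $F$-regular smooth varieties, Theorem~\ref{thm-main} reduces the version of that question modulo $p^2$ to the conjecture of \cite{AWZ21}.
\end{rem}

\section{Preliminaries}

\begin{notn}\label{notation}
Let $X$ be a normal projective variety of dimension $n\geq1$.
Morphisms of varieties are $k$-linear, with the exception of the absolute Frobenius morphism $F$.
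\begin{enumerate}[label=\arabic*),leftmargin=1.8em]
\item $X$ is \textit{$F$-split} if $\cO_X\to F_*\cO_X$ splits as a map of $\cO_X$-modules.
It is \textit{globally $F$-regular} if, for every effective divisor $D$, the map $\cO_X\to F^e_*\cO_X(D)$ splits for some $e\geq1$ (cf.~\cite{Smi00}, \cite{SS10}).

\item Let $(\Lambda,\pi)$ be either $(W_2(k),p)$ or $(k[\epsilon]/(\epsilon^2),\epsilon)$.
A \textit{lifting} of $X$ over $\Lambda$ is a flat $\Lambda$-scheme $\wt X$ with an identification $\wt X\otimes_\Lambda k=X$.
We write $\bar u$ for the image in $\cO_X$ of a local section $u$ of $\cO_{\wt X}$.
By flatness, multiplication by $\pi$ identifies $\cO_X$ with $\pi\cO_{\wt X}$.
Liftings of morphisms of varieties are required to be $\Lambda$-linear.

\item An endomorphism of $X$ \textit{lifts modulo $p^2$} if it lifts to an endomorphism of some lifting $\wt X$ over $W_2(k)$.
The variety $X$ is \textit{$F$-liftable} if $F$ lifts to an endomorphism of some such scheme $\wt X$.
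A lifting of $F$ automatically acts on $W_2(k)$ by the Witt vector Frobenius, since Teichm\"uller representatives are $p$-th powers.

\item A smooth $X$ satisfies \textit{Bott vanishing} if $H^i(X,\Omega_X^j(A))=0$ for all $i>0$, $j\geq0$ and all ample divisors $A$.
This holds when $X$ is $F$-liftable \cite{BTLM97}.

\item Fix a very ample divisor $L$ on $X$.
Let $R=\bigoplus_{j\geq0}H^0(X,jL)$, a ring of dimension $n+1$, and let $\fm$ be its irrelevant ideal.
Write $q=p^e$.
For a finitely generated $R$-module $M$, the elements of $\Hom_R(F^e_*M,R)$ are the additive maps $\varphi\colon M\to R$ with $\varphi(r^qx)=r\varphi(x)$.
Put
\[
I_e(M)=\{x\in M\mid \varphi(x)\in\fm\text{ for all }\varphi\in\Hom_R(F^e_*M,R)\}.
\]
This is an $R$-submodule containing $\fm^{[q]}M$, so $a_e(M):=\dim_kM/I_e(M)$ is finite.
Every $R$-linear map $M\to M'$ sends $I_e(M)$ into $I_e(M')$.
\end{enumerate}
\end{notn}

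We collect three known facts about globally $F$-regular varieties.

\begin{lem}\label{lem-signature}
If $X$ is globally $F$-regular, then $s:=\liminf_{e\to\infty} a_e(R)/q^{n+1}$ is positive.
\end{lem}

\begin{proof}
The ring $R$ is strongly $F$-regular (cf.~\cite[Proposition 5.3]{SS10}).
Since $\Hom$ commutes with localization, $a_e(R)$ is the $e$-th Frobenius splitting number of $R_\fm$ (cf.~\cite[Section 4]{Tuc12}).
So $s$ is the $F$-signature of $R_\fm$.
The $F$-signature of a strongly $F$-regular local ring is positive by \cite{AL03}.
\end{proof}

The next lemma is one half of \cite[Theorem 4.11]{Tuc12}; we include the short argument.

\begin{lem}\label{lem-lower}
Let $X$ be globally $F$-regular, and $M$ a finitely generated torsion free $R$-module of rank $d$.
Then $\liminf_{e\to\infty} a_e(M)/q^{n+1}\geq ds$.
\end{lem}

\begin{proof}
Choose $R$-linear maps $R^{\oplus d}\to M\to R^{\oplus d}$ whose composition is multiplication by some nonzero $c\in R$.
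Put $I=I_e(R)$.
The kernel of $R^{\oplus d}\to M/I_e(M)$ is contained in $(I:c)^{\oplus d}$.
Since $R/(I:c)\cong(I+cR)/I$, we get
\[
a_e(M)\geq d\cdot\dim_kR/(I:c)\geq d\,\bigl(a_e(R)-\dim_kR/(\fm^{[q]}+cR)\bigr).
\]
If $\fm$ has $\nu$ generators, then $\fm^{\nu q}\subseteq\fm^{[q]}$.
As $\dim R/cR\leq n$, the last dimension is $O(q^n)$.
\end{proof}

\begin{lem}\label{lem-Fano}
An $F$-split smooth Fano variety $X$ is globally $F$-regular.
\end{lem}

\begin{proof}
By duality, a splitting corresponds to a divisor $D\in|(1-p)K_X|$ such that $\cO_X\to F_*\cO_X(D)$ splits.
The complement of $D$ is smooth and affine, hence globally $F$-regular.
These two facts imply the assertion by \cite[Theorem 3.9]{SS10}.
\end{proof}

\section{Uniform splitting of finite covers}

This section contains the key result, Theorem~\ref{thm-splitting}.
Its constant does not depend on the cover.

\begin{thm}\label{thm-splitting}
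Let $X$ be a globally $F$-regular projective variety of dimension $n\geq 1$, and $L$ a very ample divisor on it.
There is a constant $\eta=\eta(X,L)>0$ with the following property.
Let $g\colon Y\to X$ be a finite surjective morphism from a normal variety.
Let $D$ be an effective Cartier divisor on $Y$ such that $\cO_Y(D)$ is globally generated and
\[
D\cdot(g^*L)^{n-1}<\eta\deg g.
\]
Then the natural map $\cO_X\to g_*\cO_Y(D)$ splits.
\end{thm}

\begin{proof}
Fix a positive integer $a$ with $-K_X\cdot L^{n-1}<aL^n$.
With $s$ as in Lemma~\ref{lem-signature}, we take
\[
\eta=(n-1)!\,s/a^n.
\]
Put $H=g^*L$, $S_j=H^0(Y,jH)$ and $S=\bigoplus_{j}S_j$.
The divisor $H$ is ample and base point free, and $S$ is a finitely generated torsion free $R$-module of rank $\deg g$.
By Lemma~\ref{lem-lower},
\begin{equation}\label{eq-lower}
\liminf_{e\to\infty}\frac{a_e(S)}{q^{n+1}}\geq s\deg g.
\end{equation}
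Suppose that $\cO_X\to g_*\cO_Y(D)$ does not split.
We shall bound $a_e(S)$ from above.

\begin{claim}\label{claim-sheaf}
If $x\in S_j\setminus I_e(S)$, then there is an $\cO_X$-linear map $\chi\colon F^e_*g_*\cO_Y(jH)\to\cO_X$ with $\chi(x)=1$.
\end{claim}

\noindent\textbf{Proof of Claim~\ref{claim-sheaf}.}
Take $\varphi\in\Hom_R(F^e_*S,R)$ with $\varphi(x)\notin\fm$.
Since $F^e_*S$ is a finitely generated $\frac1q\bZ$-graded $R$-module, $\varphi$ is a finite sum of homogeneous maps.
Let $\varphi_0$ be the summand which sends $S_{j+qi}$ to $R_i$ for all $i$.
Then $\varphi_0(x)$ is the degree zero part of $\varphi(x)$, which is nonzero; we rescale it to $1$.
By the projection formula,
\[
S_{j+qi}=H^0\bigl(X,F^e_*g_*\cO_Y(jH)\otimes\cO_X(iL)\bigr).
\]
So the graded $R$-linear map $\varphi_0\colon\bigoplus_iS_{j+qi}\to R$ induces the required map of sheaves.

\begin{claim}\label{claim-degree}
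For $e\gg0$, we have $S_j\subseteq I_e(S)$ for all $j>aq$.
\end{claim}

\noindent\textbf{Proof of Claim~\ref{claim-degree}.}
If $S_j\not\subseteq I_e(S)$, then Claim~\ref{claim-sheaf} gives a nonzero element of
\[
\Hom\bigl(F^e_*g_*\cO_Y(jH),\cO_X\bigr)\cong H^0(Y,K_Y-q\,g^*K_X-jH).
\]
This isomorphism is duality for the finite morphism $F^e\circ g$.
It may be checked away from closed subsets of codimension two, and $g^*K_X$ is the pullback of a Weil divisor.
Intersecting an effective divisor in this class with $H^{n-1}$, and using $H^n=(\deg g)L^n$, we obtain
\[
j\leq q\,\frac{-K_X\cdot L^{n-1}}{L^n}+\frac{K_Y\cdot H^{n-1}}{H^n}.
\]
By the choice of $a$, the right-hand side is at most $aq$ for $e\gg0$.

\begin{claim}\label{claim-divisible}
Let $\sigma\in H^0(Y,D)$ be the section defining $D$.
Then $\sigma^qH^0(Y,jH-qD)\subseteq I_e(S)$ for all $e$ and $j$.
\end{claim}

\noindent\textbf{Proof of Claim~\ref{claim-divisible}.}
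Otherwise, Claim~\ref{claim-sheaf} gives $u\in H^0(Y,jH-qD)$ and $\chi$ with $\chi(\sigma^qu)=1$.
The composition
\[
g_*\cO_Y(D)\xrightarrow{\ v\,\mapsto\, v^qu\ }F^e_*g_*\cO_Y(jH)\xrightarrow{\ \chi\ }\cO_X
\]
is $\cO_X$-linear and sends $\sigma$ to $1$.
It is therefore a splitting, contrary to our assumption.

\medskip
\noindent\textbf{End of the proof of Theorem~\ref{thm-splitting}.}
Let $0\leq j\leq aq$ and $0\leq i<q$.
The divisor $(aq-j)H+iD$ is base point free, so it has a section vanishing at no associated point of the scheme $D$.
Multiplication by this section shows that $h^0(\cO_D(jH-iD))\leq h^0(\cO_D(aqH))$.
Filtering $S_j$ by divisibility by $\sigma$, we get
\[
\dim_k S_j/\sigma^qH^0(Y,jH-qD)\leq\sum_{i=0}^{q-1}h^0(\cO_D(jH-iD))\leq q\,h^0(\cO_D(aqH)).
\]
By Claims~\ref{claim-degree} and \ref{claim-divisible}, for $e\gg0$,
\[
a_e(S)\leq(aq+1)\,q\,h^0(\cO_D(aqH))=\frac{a^n\,D\cdot H^{n-1}}{(n-1)!}\,q^{n+1}+O(q^n).
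\]
Together with \eqref{eq-lower}, this gives $D\cdot H^{n-1}\geq\eta\deg g$, a contradiction.
\end{proof}

For $f=F$, the conclusion of the next corollary is the definition of global $F$-regularity.
The corollary says that any int-amplified endomorphism can take the place of $F$.

\begin{cor}\label{cor-splitting}
Let $f$ be an int-amplified endomorphism of a globally $F$-regular projective variety $X$, and $D$ an effective divisor on $X$.
Then $\cO_X\to f^m_*\cO_X(D)$ splits for all $m\gg0$.
\end{cor}

\begin{proof}
Enlarging $D$, we may assume that it is a very ample Cartier divisor.
Choose a very ample $L$ such that $f^*L-L$ and $L-D$ are ample.
Then $f$ is finite, and $f^*L-cL$ is nef for some $c>1$.
Put $H=(f^m)^*L$.
By induction, $H-c^mL$ is nef.
Hence
\[
D\cdot H^{n-1}\leq L\cdot H^{n-1}\leq c^{-m}H^n=c^{-m}L^n\deg f^m,
\]
and Theorem~\ref{thm-splitting} applies once $c^{-m}L^n<\eta(X,L)$.
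\end{proof}

\section{Derivations with poles}

In this section we treat Frobenius liftings and trivializations of deformations together.
The result is Theorem~\ref{thm-descent}.

\begin{notn}\label{notation-derivation}
Let $\wt X$ be a lifting of $X$ over $\Lambda$, and $\cN$ an $\cO_X$-module with $\cO_X\subseteq\cN\subseteq k(X)$.
A \textit{$\pi$-derivation} is a map of sheaves of sets $\delta\colon\cO_{\wt X}\to\cN$ with the following properties.
\begin{enumerate}
\item If $\pi=p$, then $\delta(1)=0$ and
\[
\delta(u+v)=\delta(u)+\delta(v)+P(\bar u,\bar v),\qquad\delta(uv)=\bar u^p\delta(v)+\bar v^p\delta(u),
\]
where $P(x,y)=(x^p+y^p-(x+y)^p)/p\in\bZ[x,y]$.
\item If $\pi=\epsilon$, then $\delta$ is $k$-linear, $\delta(\epsilon)=1$ and $\delta(uv)=\bar u\,\delta(v)+\bar v\,\delta(u)$.
\end{enumerate}
\end{notn}

\begin{thm}\label{thm-descent}
Let $\wt Y$ be a lifting over $\Lambda$ of a normal projective variety $Y$.
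There is an effective very ample divisor $D$ on $Y$, depending only on $\wt Y$, with the following property.
Let $\wt g\colon\wt Y\to\wt X$ be a lifting of a finite surjective morphism $g\colon Y\to X$ of normal projective varieties, and suppose that $\cO_X\to g_*\cO_Y(D)$ splits.
Then $F$ lifts to $\wt X$ if $\pi=p$, and $\wt X$ is the trivial deformation if $\pi=\epsilon$.
\end{thm}

We need two lemmas.
The first is standard and does not use projectivity.

\begin{lem}\label{lem-dictionary}
A $\pi$-derivation $\cO_{\wt X}\to\cO_X$ exists if and only if $F$ lifts to $\wt X$ (when $\pi=p$), or $\wt X$ is trivial (when $\pi=\epsilon$).
\end{lem}

\begin{proof}
Let $\pi=p$.
A map $\cO_{\wt X}\to\cO_{\wt X}$ lifting the $p$-th power map is uniquely of the form $u\mapsto u^p+p\delta(u)$ with $\delta(u)\in\cO_X$.
Since $p^2=0$, the rules in Notation~\ref{notation-derivation}~(1) say exactly that it is a ring homomorphism.

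Let $\pi=\epsilon$.
Given $\delta$, the map $u\mapsto u-\epsilon\delta(u)$ is a homomorphism of $k$-algebras which kills $\epsilon$.
It thus induces a section of $\cO_{\wt X}\to\cO_X$, and this trivializes $\wt X$ by flatness.
Conversely, on $\cO_X[\epsilon]$ we take $\delta(u+\epsilon v)=v$.
\end{proof}

\begin{lem}\label{lem-poles}
Let $\wt Y$ be a lifting over $\Lambda$ of a normal projective variety $Y$.
Then there are an effective very ample divisor $D$ on $Y$ and a $\pi$-derivation $\cO_{\wt Y}\to\cO_Y(D)$.
\end{lem}

\begin{proof}
Let $U\subseteq Y$ be a nonempty smooth affine open subset.
The corresponding open subscheme $\wt U\subseteq\wt Y$ is affine and smooth over $\Lambda$.
By the infinitesimal lifting property and Lemma~\ref{lem-dictionary}, there is a $\pi$-derivation $\cO_{\wt U}\to\cO_U$.
Passing to the generic point, we get a $\pi$-derivation $\delta\colon\cO_{\wt Y}\to k(Y)$, and $\delta(\Lambda)\subseteq k$.

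Cover $\wt Y$ by finitely many affine open subschemes $\wt V_i$.
Each $\Lambda$-algebra $\cO(\wt V_i)$ has finitely many generators $u_{ij}$.
Choose an effective very ample divisor $D$ which dominates the polar divisors of the finitely many rational functions $\delta(u_{ij})$.

For $y\in\wt V_i$, consider the set of $u\in\cO_{\wt Y,y}$ with $\delta(u)\in\cO_Y(D)_y$.
It contains $\Lambda$ and the $u_{ij}$, and it is closed under sums and products by Notation~\ref{notation-derivation}.
It is closed under inverting units, because $\delta(u^{-1})$ equals $-\bar u^{-2p}\delta(u)$ or $-\bar u^{-2}\delta(u)$.
So it is the whole local ring, and $\delta$ takes values in $\cO_Y(D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-descent}]
Take $D$ and $\delta$ from Lemma~\ref{lem-poles}.
Let $\psi\colon g_*\cO_Y(D)\to\cO_X$ be $\cO_X$-linear with $\psi(1)=1$, and define
\[
\delta_X\colon\cO_{\wt X}\to\cO_X,\qquad\delta_X(u)=\psi\bigl(\delta(\wt g^*u)\bigr).
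\]
Write the rules of Notation~\ref{notation-derivation} for $\delta$ at the sections $\wt g^*u$ and $\wt g^*v$.
All the coefficients, and the term $P(g^*\bar u,g^*\bar v)=g^*P(\bar u,\bar v)$, come from $\cO_X$.
Applying $\psi$ therefore gives the same rules for $\delta_X$.
When $\pi=\epsilon$, we also have $\delta_X(\epsilon)=\psi(1)=1$, as $\wt g$ is $\Lambda$-linear.
So $\delta_X$ is a $\pi$-derivation, and Lemma~\ref{lem-dictionary} concludes the proof.
\end{proof}

\section{Fano varieties with endomorphisms and moduli}

We prove Theorem~\ref{thm-example} by storing a cross-ratio in an extension of vector bundles which is split by Frobenius.

\begin{notn}\label{notation-example}
The following notation is used in this section.
\begin{enumerate}
\item By Totaro \cite[Theorems 2.1 and 3.1]{Tot19}, for every $p$ there are a smooth Fano variety $B_0$ and an ample line bundle $A$ on it, defined over a finite field, with $-K_{B_0}=2A$ and $H^1(B_0,A)\neq0$.
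Fix a nonzero class $\xi\in H^1(B_0,A)$ defined over that field.
\item Choose a power $q=p^e$ such that these data are defined over $\bF_q$ and $H^1(B_0,qA)=0$.
\item Let $B=B_0^4$, and let $A_i$ and $\xi_i\in H^1(B,A_i)$ be the pullbacks of $A$ and $\xi$ from the $i$-th factor.
By the K\"unneth formula, $\xi_i\neq0$.
Let $\Phi\colon B\to B$ be the $k$-linear Frobenius endomorphism given by the $\bF_q$-structure.
\item Let $T=\mathbb{A}^1\setminus\{0,1\}$, with coordinate $t$.
Consider the four linear forms
\[
\ell_1=x,\qquad\ell_2=y,\qquad\ell_3=x+y,\qquad\ell_4=x+ty.
\]
On $B\times T$, let $\cE$ be the extension
\[
0\to A_1\oplus A_2\oplus A_3\oplus A_4\to\cE\to\cO^{\oplus2}\to0
\]
with class $(\xi_i\otimes\ell_i)_i$.
Let $\tau\colon\cX=\bP(\cE)\to B\times T$ be the bundle of rank one quotients, with tautological class $\zeta$.
\end{enumerate}
\end{notn}

\begin{lem}\label{lem-endomorphism}
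The fibres $X_t$ of $\cX\to T$ are smooth Fano varieties, and $\cX$ has a $T$-endomorphism which is polarized on every fibre.
\end{lem}

\begin{proof}
Both $F^{e*}\cE$ and $(\Phi\times\mathrm{id})^*\cE$ are extensions of $\cO^{\oplus2}$ by $\bigoplus_iA_i^{\otimes q}$.
The components of their classes come from $H^1(B_0,qA)\otimes\cO(T)=0$.
So both are isomorphic to $\cE_0=\cO^{\oplus2}\oplus\bigoplus_iA_i^{\otimes q}$.
Define
\[
f\colon\cX\xrightarrow{\ u\ }\bP(F^{e*}\cE)\cong\bP(\cE_0)\cong\bP\bigl((\Phi\times\mathrm{id})^*\cE\bigr)\xrightarrow{\ w\ }\cX,
\]
where $u$ is the $e$-th relative Frobenius over $B\times T$ and $w$ is the base change of $\Phi\times\mathrm{id}$.
This is a finite surjective $T$-morphism with $f^*\zeta\sim q\zeta$ and $f^*\tau^*A_i\sim q\tau^*A_i$.

On each fibre, $w^*\zeta$ is nef because $\cE_0$ is a sum of nef line bundles.
So $\zeta$ is nef and $\tau$-ample on $X_t$.
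It follows that
\[
-K_{X_t}\sim6\zeta+\tau^*\bigl(-K_B-\textstyle\sum_iA_i\bigr)\sim6\zeta+\tau^*\sum_iA_i
\]
is ample.
Finally, $f^*(-K_{X_t})\sim q(-K_{X_t})$.
\end{proof}

\begin{lem}\label{lem-cross-ratio}
Let $\Gamma$ be $k$ or $k[\epsilon]/(\epsilon^2)$, and let $t,t'\in T(\Gamma)$.
Suppose that $\cE_t\cong\alpha^*\cE_{t'}\otimes M$ for a $\Gamma$-automorphism $\alpha$ of $B_\Gamma$ and a line bundle $M$.
Suppose also that, on the closed fibre, $M\equiv0$ and $\alpha^*A_i\equiv A_i$ for all $i$.
Then $t=t'$.
\end{lem}

\begin{proof}
Put $A_i'=\alpha^*A_i\otimes M$.
A line bundle on $B$ numerically equivalent to $-A_i$, or to $A_j-A_i$ with $j\neq i$, is negative on a covering family of curves and so has no sections.
The same then holds for its deformations over $\Gamma$.
Hence, for $j\ne i$,
\[
\Hom(A_i,M)=\Hom(A_i,A_j')=\Hom(A_i',\cO)=\Hom(A_i',A_j)=0.
\]
The given isomorphism therefore carries each $A_i$ onto $A_i'$, and it induces $\cO^{\oplus2}\cong M^{\oplus2}$.
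Thus $M$ is the image of an idempotent matrix with entries in the local ring $H^0(B_\Gamma,\cO)=\Gamma$, so $M$ is trivial.
We obtain an element $\gamma\in\mathrm{GL}_2(\Gamma)$ compatible with the two extensions.

For $\cE_t$, the connecting map $\Gamma^2\to H^1(B_\Gamma,A_i)=H^1(B,A_i)\otimes\Gamma$ is $v\mapsto\ell_i(v)\xi_i$.
Its kernel is the line $\ker\ell_i(t)$.
For $\alpha^*\cE_{t'}$, the kernel is $\ker\ell_i(t')$, since $\alpha^*$ is a $\Gamma$-linear isomorphism on cohomology.
So $\gamma$ sends $\ker\ell_i(t)$ to $\ker\ell_i(t')$ for each $i$.
The cases $i=1,2,3$ force $\gamma$ to be scalar, and then $i=4$ gives $t=t'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-example}]
We use the family and the endomorphism of Lemma~\ref{lem-endomorphism}.

(1) Suppose that the first order deformation $X_{t+\epsilon}$ of $X_t$ is trivial.
Pushing forward structure sheaves along $\tau$, a trivialization induces an automorphism $\alpha$ of $B_{k[\epsilon]}$ which is the identity modulo $\epsilon$.
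The trivialization is then an isomorphism of projective bundles covering $\alpha$.
Hence $\cE_{t+\epsilon}\cong\alpha^*\cE_t\otimes M$, with $M$ trivial modulo $\epsilon$.
Lemma~\ref{lem-cross-ratio} gives $t+\epsilon=t$, which is false.

(2) Identify the lattice $N$ of numerical classes of divisors on $X_t$ with $N^1(B)_{\bZ}\oplus\bZ\zeta$.
The ample class $h=-K_{X_t}$ and the quadratic form $x\mapsto x^2\cdot h^{\dim X_t-2}$ on $N$ do not depend on $t$.
By the Hodge index theorem, only finitely many automorphisms of $N$ preserve both.
So if infinitely many fibres were isomorphic, there would be $t\neq t'$ and an isomorphism $X_t\cong X_{t'}$ inducing the identity on $N$.
It preserves the curves contracted by $\tau$, so it covers an automorphism $\alpha$ of $B$ with $\alpha^*A_i\equiv A_i$.
It preserves the class of $\zeta$, so $\cE_t\cong\alpha^*\cE_{t'}\otimes M$ with $M\equiv0$.
This contradicts Lemma~\ref{lem-cross-ratio}.

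Finally, let $t\in k$ be transcendental over $\bF_p$.
If $X_t$ were defined over a finite field, then $X_{\theta(t)}\cong X_t$ for every $\theta\in\mathrm{Aut}(k/\overline{\bF}_p)$.
This contradicts (2).
\end{proof}

\section{Proofs of Theorems~\ref{thm-main}, \ref{thm-bounded} and Corollaries~\ref{cor-Fano}, \ref{cor-toric}}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
In both cases we are given a lifting $\wt f\colon\wt X\to\wt X$ of $f$ over $\Lambda$.
Let $D$ be the divisor given by Theorem~\ref{thm-descent} for $\wt Y=\wt X$.
By Corollary~\ref{cor-splitting}, $\cO_X\to f^m_*\cO_X(D)$ splits for some $m$.
Now apply Theorem~\ref{thm-descent} to $\wt g=\wt f^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-bounded}]
Let $D$ be the divisor given by Theorem~\ref{thm-descent} for $\wt Y$, and let $L$ and $\eta$ be as in Theorem~\ref{thm-splitting}.
Let $g\colon Y\to X$ be a finite surjective morphism which lifts to $\wt Y\to\wt X$.
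Since $X$ is not $F$-liftable, $\cO_X\to g_*\cO_Y(D)$ does not split.
Write $g^*L\equiv mD$ with $m>0$, so that $\deg g=m^nD^n/L^n$.
Theorem~\ref{thm-splitting} gives
\[
m^{n-1}D^n\geq\eta\,m^nD^n/L^n.
\]
Hence $m\leq L^n/\eta$, which bounds $\deg g$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-Fano}]
Polarized endomorphisms are int-amplified, so (2) implies (3).
By Lemma~\ref{lem-Fano} and Theorem~\ref{thm-main}, (3) implies (1).

Assume (1), and let $\wt F$ be a lifting of $F$ to $\wt X$.
Bott vanishing holds by \cite{BTLM97}, and it gives $H^1(X,T_X)=H^1(X,\Omega_X^{n-1}(-K_X))=0$.

We first check that $X$ is defined over a finite field.
Spread $X$ out to a smooth family $\mathcal{Y}\to V$ of Fano varieties over an integral $\overline{\bF}_p$-variety, such that $H^1$ of the tangent bundle vanishes on every fibre.
Let $Y_0$ be a closed fibre.
The scheme $\mathrm{Isom}_V(Y_0\times V,\mathcal{Y})$ is of finite type over $V$, because isomorphisms respect the anticanonical polarizations.
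It is nonempty, and it is smooth over $V$ by the vanishing of $H^1$.
Hence it dominates $V$, and $X\cong Y_0\otimes k$.

So there is $q=p^e$ such that the Frobenius twist $X^{(q)}$ is $k$-isomorphic to $X$.
Composing such an isomorphism with the relative Frobenius $X\to X^{(q)}$, we get an endomorphism $f$ with $f^*K_X\sim qK_X$; thus $f$ is polarized.
Let $\wt X^{(q)}$ be the twist of $\wt X$ by the $e$-th power of the Witt vector Frobenius.
Then $\wt F^e$ defines a $W_2(k)$-linear lifting $\wt X\to\wt X^{(q)}$ of the relative Frobenius.
Since $H^1(X,T_X)=0$, the isomorphism $X^{(q)}\cong X$ lifts to $\wt X^{(q)}\cong\wt X$.
Therefore $f$ lifts modulo $p^2$, which proves (2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-toric}]
A toric variety and its power maps are defined over $\bZ$, which gives one direction.
Conversely, assume that an int-amplified endomorphism of $X$ lifts modulo $p^2$.
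Flag varieties are Fano and $F$-split \cite{MR85}, so in all three cases $X$ is globally $F$-regular (cf.~Lemma~\ref{lem-Fano}).
By Theorem~\ref{thm-main}, $X$ is $F$-liftable.

In case (1), we use \cite[Theorem 1]{AWZ21}: an $F$-liftable homogeneous projective variety is a product of projective spaces and an ordinary abelian variety.
The abelian factor is trivial since $X$ is Fano.

In case (2), $H^1(X,\cO_X)=0$ by \cite{Smi00}, and $-K_X$ is big by \cite[Theorem 1.1]{SS10}.
So $X$ is rational by Castelnuovo's criterion, and hence simply connected.
A simply connected $F$-liftable smooth projective surface is toric by \cite[Theorem 1]{AWZ23}.

In case (3), $X$ satisfies Bott vanishing.
By \cite[Section 3]{KT25}, projective space is the only variety with this property among smooth Fano threefolds of Picard number one and smooth hypersurfaces of dimension at least three.
\end{proof}

\begin{thebibliography}{BTLM97}

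\bibitem[AL03]{AL03}
I.~M. Aberbach and G.~J. Leuschke, \textit{The $F$-signature and strong $F$-regularity}, Math. Res. Lett. \textbf{10} (2003).

\bibitem[AWZ21]{AWZ21}
P.~Achinger, J.~Witaszek and M.~Zdanowicz, \textit{Global Frobenius liftability I}, J. Eur. Math. Soc. \textbf{23} (2021); arXiv:1708.03777.

\bibitem[AWZ23]{AWZ23}
P.~Achinger, J.~Witaszek and M.~Zdanowicz, \textit{Global Frobenius liftability II: surfaces and Fano threefolds}, Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{24} (2023); arXiv:2102.02788.

\bibitem[BTLM97]{BTLM97}
A.~Buch, J.~F. Thomsen, N.~Lauritzen and V.~Mehta, \textit{The Frobenius morphism on a toric variety}, Tohoku Math. J. \textbf{49} (1997).

\bibitem[Bui95]{Bui95}
A.~Buium, \textit{Differential characters of abelian varieties over $p$-adic fields}, Invent. Math. \textbf{122} (1995).

\bibitem[CST18]{CST18}
J.~Carvajal-Rojas, K.~Schwede and K.~Tucker, \textit{Fundamental groups of $F$-regular singularities via $F$-signature}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{51} (2018).

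\bibitem[Fak03]{Fak03}
N.~Fakhruddin, \textit{Questions on self maps of algebraic varieties}, J. Ramanujan Math. Soc. \textbf{18} (2003).

\bibitem[JL26]{JL26}
Z.~Jiang and Y.~Luo, \textit{Varieties admitting polarized Galois endomorphisms}, arXiv:2610.05248.

\bibitem[JZ20]{JZ20}
J.~Jia and G.~Zhong, \textit{Amplified endomorphisms of Fano fourfolds}, arXiv preprint (2020).

\bibitem[KT25]{KT25}
T.~Kawakami and B.~Totaro, \textit{Endomorphisms of varieties and Bott vanishing}, J. Algebraic Geom. \textbf{34} (2025); arXiv:2302.11921.

\bibitem[MR85]{MR85}
V.~B. Mehta and A.~Ramanathan, \textit{Frobenius splitting and cohomology vanishing for Schubert varieties}, Ann. of Math. \textbf{122} (1985).

\bibitem[MZZ22]{MZZ22}
S.~Meng, D.-Q. Zhang and G.~Zhong, \textit{Non-isomorphic endomorphisms of Fano threefolds}, Math. Ann. \textbf{383} (2022).

\bibitem[Nak02]{Nak02}
N.~Nakayama, \textit{Ruled surfaces with non-trivial surjective endomorphisms}, Kyushu J. Math. \textbf{56} (2002).

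\bibitem[Shi26]{Shi26}
K.~Shimada, \textit{Arithmetic Kodaira--Spencer class and Frobenius liftings via Frobenius--Witt cotangent complex}, arXiv:2608.21772.

\bibitem[Smi00]{Smi00}
K.~E. Smith, \textit{Globally $F$-regular varieties: applications to vanishing theorems for quotients of Fano varieties}, Michigan Math. J. \textbf{48} (2000).

\bibitem[SS10]{SS10}
K.~Schwede and K.~E. Smith, \textit{Globally $F$-regular and log Fano varieties}, Adv. Math. \textbf{224} (2010).

\bibitem[Tot19]{Tot19}
B.~Totaro, \textit{The failure of Kodaira vanishing for Fano varieties, and terminal singularities that are not Cohen--Macaulay}, J. Algebraic Geom. \textbf{28} (2019).

\bibitem[Tot24]{Tot24}
B.~Totaro, \textit{Endomorphisms of Fano 3-folds and log Bott vanishing}, arXiv:2305.18660.

\bibitem[Tuc12]{Tuc12}
K.~Tucker, \textit{$F$-signature exists}, Invent. Math. \textbf{190} (2012).

\bibitem[Yos21]{Yos21}
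S.~Yoshikawa, \textit{Structure of Fano fibrations of varieties admitting an int-amplified endomorphism}, Adv. Math. \textbf{391} (2021).

\bibitem[Zda18]{Zda18}
M.~Zdanowicz, \textit{Liftability of singularities and their Frobenius morphism modulo $p^2$}, Int. Math. Res. Not. (2018).

\end{thebibliography}

\end{document}
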